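\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator*{\Exp}{\mathbb{E}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\title[Partition and analytic rank: a short proof]{A Short Proof that Partition and Analytic Rank are Equivalent over Large Fields}
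\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Cohen and Moshkovitz that a $k$-tensor $T$ satisfies $\PR(T)\le(2^{k-1}-1)\AR(T)+1$ over any finite field that is large enough in terms of $k$ and $\AR(T)$.
The proof works in every characteristic, and needs only $O_k((\AR(T)+1)^{k-2})$ field elements.
We solve the multilinear system associated with $T$ one argument at a time, by Cramer's rule, and read off the decomposition from a single telescoping sum.
Beyond linear algebra, the only tool is the Schwartz--Zippel lemma.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial over a finite field that is built from a few polynomials of lower degree tends to take its values unevenly. Much work in additive combinatorics and computer science concerns the converse, that uneven values can only be caused by structure of this kind. We study the multilinear form of this principle.

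A \emph{$k$-tensor} over a field $\FF$ is a multilinear form $T\colon V_1\times\cdots\times V_k\to\FF$, where $V_i=\FF^{n_i}$. The two quantities to be compared are as follows.
\begin{itemize}
\item The \emph{partition rank} $\PR(T)$, due to Naslund~\cite{Naslund20}, is the least number of summands needed to write $T$ as a sum of products $fg$. Here $f$ is multilinear in a nonempty proper subset of the $k$ arguments, $g$ is multilinear in the remaining ones, and both have coefficients in $\FF$.
\item For finite $\FF$, the \emph{analytic rank}, due to Gowers and Wolf~\cite{GowersWo11}, is
\[
\AR(T)=-\log_{|\FF|}\ \Exp_{\B{x}_1,\ldots,\B{x}_k}\chi\big(T(\B{x}_1,\ldots,\B{x}_k)\big),
\]
where $\chi$ is any nontrivial additive character and the $\B{x}_i\in V_i$ are uniform and independent.
\end{itemize}
One always has $\AR(T)\le\PR(T)$ (see~\cite{Lovett19}), so the issue is the reverse inequality.

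Qualitative bounds go back to Green and Tao~\cite{GreenTao09}, and polynomial bounds to Mili\'cevi\'c~\cite{Milicevic19} and Janzer~\cite{Janzer20}. For $k=3$, linear bounds were proved in~\cite{AdiprasitoKaZi21,CohenMo22}, and later by elementary means by Lampert~\cite{Lampert25}. For general $k$, Cohen and Moshkovitz~\cite{CohenMo23} used algebraic geometry to obtain a linear bound over large fields. Moshkovitz and Zhu~\cite{MoshkovitzZh22} found a second proof, which is elementary and allows smaller fields. Recently, Chen and Ye~\cite{ChenYe26b} proved that $\PR(T)\le O_k(\AR(T))$ over all finite fields.

In this paper we give a short proof of the main theorem of~\cite{CohenMo23}.

\begin{main}\label{theo:main}
Let $k\ge2$ and $r\ge0$, and put
\[
F(r,k)=\max\Big\{(2k)^{2^{k-1}},\ 2\big(4k(r+3)\big)^{k-2}\Big\}.
\]
If $\FF$ is a finite field with $|\FF|\ge F(r,k)$ and $T$ is a $k$-tensor over $\FF$ with $\AR(T)\le r$, then
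\[
\PR(T)\le(2^{k-1}-1)\AR(T)+1.
\]
\end{main}

The same inequality is obtained in~\cite{CohenMo23} for fields of size $2^{2^{O(r+k)}}$, and it follows from~\cite{MoshkovitzZh22} for fields of size $O_k((r+1)^{k-1})$. The theorem of Chen and Ye has no condition on the field, and we do not reprove it. On the other hand, it does not provide the constant $2^{k-1}-1$.

\subsection{Proof overview}

Put $d=k-1$, and regard $T$ as a $d$-linear map $\sT\colon V_1\times\cdots\times V_d\to V_k$. The zero set $Z$ of this map has density $|\FF|^{-\AR(T)}$.

Suppose we have a rational map $\psi$ with $\sT\circ\psi=0$, whose $i$-th component alters at most $s$ coordinates of the $i$-th argument and ignores all earlier arguments. Passing from $\B{y}$ to $\psi(\B{y})$ one argument at a time expresses $T$ as a telescoping sum, in which each step contributes at most $s$ products of rational functions. We expand these in power series and keep the multilinear terms. A product from step $i$ then becomes $2^{d-i}$ products of multilinear forms, and so $\PR(T)\le(2^d-1)s$.

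To find $\psi$, we start from a point of $Z$. When all arguments but one are frozen, the equation $\sT=0$ is a linear system, and we replace the free argument by its general solution. We do this for the arguments $d,d-1,\ldots,1$ in turn. What has to be shown is that each system, whose coefficients are polynomials in the parameters introduced so far, has rank at most some $s\approx\AR(T)$. A deletion argument gives a set $C\sub Z$ on which all the relevant matrices have rank at most $s$, and in which the process stays with a probability bounded below in terms of $k$ alone. By the Schwartz--Zippel lemma, the minors of order $s+1$ then vanish identically.

\subsection*{Comparison with earlier proofs}
Extracting a decomposition from derivatives at a point is an idea of Schmidt~\cite{Schmidt85} and of Cohen and Moshkovitz~\cite{CohenMo23}. Kernel projections like that of Lemma~\ref{lemma:Cramer} appear in~\cite{CohenMo23,MoshkovitzZh22,ChenYe26a}. The proof in~\cite{CohenMo23} differentiates a rational decomposition repeatedly along a subvariety of the zero set, which it finds using Frobenius images, singular loci and B\'ezout's theorem.

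The work closest to ours is that of Moshkovitz and Zhu~\cite{MoshkovitzZh22}. Our map $\psi$ is a symbolic version of their walk on $Z$, which resamples one argument at a time. The use of the Schwartz--Zippel lemma to control ranks along this walk, and the weights $2^{d-i}$, are also found in their paper. Their proof passes through a vector-valued invariant, the local rank. They construct low-degree equations for it, locate a point at which it is unchanged over the algebraic closure, and recursively build a rational formula that decomposes all tensors of bounded local rank. Taking the multilinear part of a rational function is the approximation operator of~\cite{MoshkovitzZh26}. Chen and Ye~\cite{ChenYe26b} apply that operator after a kernel projection to eliminate one argument at a time, and combine this with a theorem of Mili\'cevi\'c~\cite{Milicevic25} and an iteration on error terms.

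Our simplification has two sources. First, we compose all the projections before differentiating, so that one identity replaces the induction on decompositions. Second, the deletion argument, borrowed from the familiar proof that a dense graph has a subgraph of large minimum degree, replaces the search for a generic point: any point of $C$ will do. Thus we need neither varieties, nor field extensions, nor an intermediate notion of rank.

\subsection{Paper organization}
Section~\ref{sec:LA} records Cramer's rule for polynomial matrices. Section~\ref{sec:decomposition} turns a map $\psi$ as above into a partition rank decomposition. Section~\ref{sec:final} constructs the map and proves Theorem~\ref{theo:main}.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $d=k-1$ and $V=V_1\times\cdots\times V_d$. The $d$-linear map $\sT\colon V\to V_k$ is defined by $T(\B{x},\B{x}_k)=\sT(\B{x})\cdot\B{x}_k$. For $\B{x}\in V$ and $i\in[d]$, let $M_i(\B{x})$ be the $n_k\times n_i$ matrix of the linear map
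\[
\B{v}\mapsto\sT(\B{x}_1,\ldots,\B{x}_{i-1},\B{v},\B{x}_{i+1},\ldots,\B{x}_d).
\]
It does not depend on $\B{x}_i$.

Polynomials have coefficients in $\FF$, and identities between them are formal identities rather than equalities of functions. We freely substitute vectors of polynomials or power series into $T$, $\sT$ and $M_i$. The degree of a polynomial vector or matrix is the largest total degree of an entry, with $\deg 0=0$.

\section{Polynomial Linear Algebra}\label{sec:LA}

We begin by writing down the general solution of a linear system of low rank with polynomial coefficients.

\begin{lemma}[Cramer's rule]\label{lemma:Cramer}
Let $M$ be an $m\times n$ matrix of degree at most $e$ over a polynomial ring, and suppose that all its minors of order $s+1$ are zero. Then there are a polynomial $\Delta\ne0$ and an $n\times n$ matrix $P$ over the same ring, both of degree at most $se$, such that:
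\begin{enumerate}
\item\label{item:kill} $MP=0$;
\item\label{item:rows} $\Delta I_n-P$ has at most $s$ nonzero rows;
\item\label{item:onto} $\image P(\B{z})=\ker M(\B{z})$ at every point $\B{z}$ with $\Delta(\B{z})\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\le s$ be the rank of $M$ over the field of fractions. If $t=0$, take $\Delta=1$ and $P=I_n$. Otherwise, after permuting rows and columns, the first $t$ rows of $M$ form a matrix $(A\ \ B)$ with $A$ square and $\Delta:=\det A\ne0$. Put
\[
P=\begin{pmatrix}0&-\adj(A)B\\0&\Delta I_{n-t}\end{pmatrix}.
\]
The degree bounds and~(\ref{item:rows}) are clear. We have $(A\ \ B)P=0$, and the rows of $(A\ \ B)$ span those of $M$ over the field of fractions, which gives~(\ref{item:kill}). In particular, $\image P(\B{z})\sub\ker M(\B{z})$. If $\Delta(\B{z})\ne0$ then $\rank P(\B{z})\ge n-t\ge\dim\ker M(\B{z})$, and~(\ref{item:onto}) follows.
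\end{proof}

\section{Triangular Solutions and Partition Rank}\label{sec:decomposition}

In this section $\FF$ is an arbitrary field. Let $\B{y}=(\B{y}_1,\ldots,\B{y}_d)$, where $\B{y}_i$ is a vector of $n_i$ variables.

\begin{definition}[Triangular solution]\label{def:solution}
A \emph{triangular solution of width $s$} for $T$ consists of vectors $\phi_i\in\FF[\B{y}]^{n_i}$ and polynomials $\Delta_i\in\FF[\B{y}]$, for $i\in[d]$, such that:
\begin{enumerate}
\item[(a)] $\phi_i$ and $\Delta_i$ involve only $\B{y}_i,\ldots,\B{y}_d$;
\item[(b)] the vector $\Delta_i\B{y}_i-\phi_i$ has at most $s$ nonzero entries;
\item[(c)] $\sT(\phi_1,\ldots,\phi_d)=0$;
\item[(d)] $\Delta_1(\B{z})\cdots\Delta_d(\B{z})\ne0$ for some $\B{z}\in V$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theo:PR-bound}
If a $k$-tensor $T$ has a triangular solution of width $s$, then $\PR(T)\le(2^{k-1}-1)s$.
\end{theorem}

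\begin{proof}
We work with formal power series over $\FF$ in $k$ blocks of variables $\B{x}_1,\ldots,\B{x}_k$. For such a series $h$ and $S\sub[k]$, let $h_S$ be the sum of the terms of $h$ that have degree $1$ in each block $\B{x}_i$ with $i\in S$, and degree $0$ in the other blocks. Then $h_S$ is a multilinear form in $(\B{x}_i)_{i\in S}$, and
\begin{equation}\label{eq:product}
(fg)_{[k]}=\sum_{S\sub[k]}f_S\,g_{[k]\setminus S}.
\end{equation}

Take $\B{z}$ as in~(d) and substitute $\B{y}_i=\B{z}_i+\B{x}_i$ for $i\in[d]$. Each $\Delta_i$ now has a nonzero constant term, so $\psi_i:=\phi_i/\Delta_i$ is a vector of power series. By~(c) and multilinearity, $T(\psi_1,\ldots,\psi_d,\B{x}_k)=0$. Telescoping gives
\begin{equation}\label{eq:telescope}
T(\B{y}_1,\ldots,\B{y}_d,\B{x}_k)
=\sum_{i=1}^d T(\B{y}_1,\ldots,\B{y}_{i-1},\ \B{y}_i-\psi_i,\ \psi_{i+1},\ldots,\psi_d,\B{x}_k).
\end{equation}
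Expand $\B{y}_i-\psi_i$ in the standard basis $(\B{e}_j)_j$ of $V_i$. By~(b), the $i$-th summand becomes a sum of at most $s$ products $fg$, where
\[
f=(\B{y}_i-\psi_i)_j
\quad\text{and}\quad
g=T(\B{y}_1,\ldots,\B{y}_{i-1},\B{e}_j,\psi_{i+1},\ldots,\psi_d,\B{x}_k).
\]
By~(a), $f$ involves only $\B{x}_i,\ldots,\B{x}_d$, while $g$ does not involve $\B{x}_i$. Hence the only sets that contribute to~\eqref{eq:product} are the $2^{d-i}$ sets with $i\in S\sub\{i,\ldots,d\}$. Each of them is nonempty and omits $k$, so $\PR((fg)_{[k]})\le2^{d-i}$.

Now apply $h\mapsto h_{[k]}$ to~\eqref{eq:telescope}. The left-hand side becomes $T(\B{x}_1,\ldots,\B{x}_k)$, and therefore
\[
\PR(T)\le\sum_{i=1}^d2^{d-i}s=(2^d-1)s.\qedhere
\]
\end{proof}

\begin{remark}
The set $S$ arises only in the summand $i=\min S$. Thus each of the $2^{k-1}-1$ ways of splitting the arguments into two parts is used at most $s$ times, which explains the constant in Theorem~\ref{theo:main}.
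\end{remark}

\section{Proof of the Main Theorem}\label{sec:final}

From now on $\FF$ is finite, $q=|\FF|$, and $Z=\{\B{x}\in V\mid\sT(\B{x})=\B{0}\}$. Averaging over $\B{x}_k$ first in the definition of analytic rank shows that
\begin{equation}\label{eq:density}
|Z|=q^{-\AR(T)}|V|.
\end{equation}

\subsection{Auxiliary results}

We use the following standard estimate.

\begin{fact}[Schwartz--Zippel lemma~\cite{Schwartz80,Zippel79}]\label{fact:SZ}
A nonzero polynomial of degree at most $e$ in $n$ variables vanishes on at most an $e/q$ fraction of $\FF^n$.
\end{fact}

The \emph{$i$-fiber} through $\B{x}\in Z$ is the set of points of $Z$ that agree with $\B{x}$ outside the $i$-th argument. It is obtained by letting that argument range over $\ker M_i(\B{x})$. For each $i\in[d]$ there are $|V|/|V_i|$ such fibers, and they partition $Z$.

\begin{lemma}\label{lemma:core}
Let $s\ge0$ be an integer with $q^{s+1-\AR(T)}\ge2d$. There is a nonempty set $C\sub Z$ such that, for all $\B{x}\in C$ and $i\in[d]$:
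\begin{enumerate}
\item\label{item:rank} $\rank M_i(\B{x})\le s$;
\item\label{item:dense} at least a $1/(2d)$ fraction of the $i$-fiber through $\B{x}$ lies in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $C=Z$, and delete every point that violates~(\ref{item:rank}) for some $i$. The $i$-fiber through such a point has size at most $q^{-s-1}|V_i|$. So by~\eqref{eq:density}, we delete at most $dq^{-s-1}|V|\le|Z|/2$ points.

Next, as long as some fiber $K$ satisfies $0<|K\cap C|<|K|/(2d)$, delete $K\cap C$. No fiber is chosen twice, and the sizes of the fibers in all $d$ directions add up to $d|Z|$. So this phase deletes fewer than $|Z|/2$ points. The set that remains is nonempty and has both properties.
\end{proof}

\subsection{Main proof}

We now construct a triangular solution, starting from any point of $C$.

\begin{proposition}\label{prop:solution}
Let $s\ge0$ be an integer with $q^{s+1-\AR(T)}\ge2d$ and $q\ge2\big(4d(s+2)\big)^{d-1}$. Then $T$ has a triangular solution of width $s$.
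\end{proposition}

\begin{proof}
Take $C$ from Lemma~\ref{lemma:core}, and fix $\B{p}\in C$. Define $e_{d+1}=0$ and $e_i=(s+1)e_{i+1}+1$, so that $e_i\le e_1=\sum_{j=0}^{d-1}(s+1)^j\le(s+2)^{d-1}$ for all $i$.

For $i=d,d-1,\ldots,1$ in turn, we choose $\phi_i$ and $\Delta_i$ satisfying~(a) and~(b) of Definition~\ref{def:solution}. Write
\begin{align*}
\Phi_i&=(\B{p}_1,\ldots,\B{p}_{i-1},\phi_i,\ldots,\phi_d),\\
G_i&=\{\B{z}\in V\mid\Phi_i(\B{z})\in C\text{ and }\Delta_i(\B{z})\cdots\Delta_d(\B{z})\ne0\}.
\end{align*}
We maintain the three conditions
\begin{equation}\label{eq:invariant}
\sT(\Phi_i)=0,\qquad
\sum_{j=i}^d\deg\phi_j\le e_i,\qquad
\frac{|G_i|}{|V|}\ge(4d)^{-(d+1-i)}.
\end{equation}
They hold for $i=d+1$, where $\Phi_{d+1}=\B{p}$ and $G_{d+1}=V$. For $i=1$ they give~(c) and~(d), so it remains to carry out the step from $i+1$ to $i$.

Let $\eta=(4d)^{-(d-i)}$ be the lower bound on the density of $G_{i+1}$. By Fact~\ref{fact:SZ} and the assumption on $q$, a nonzero polynomial of degree at most $e_1$ vanishes on at most an $\eta/2$ fraction of $V$. Consider the matrix $M=M_i(\Phi_{i+1})$. Its entries are polynomials in $\B{y}_{i+1},\ldots,\B{y}_d$ of degree at most $e_{i+1}$. Its minors of order $s+1$ have degree at most $(s+1)e_{i+1}\le e_1$, and they vanish on $G_{i+1}$ by Lemma~\ref{lemma:core}(\ref{item:rank}). Hence they are all zero.

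Apply Lemma~\ref{lemma:Cramer} to $M$, obtaining $\Delta$ and $P$, and set
\[
\Delta_i=\Delta,\qquad\phi_i=P\B{y}_i.
\]
Then~(a) is clear, and~(b) follows from Lemma~\ref{lemma:Cramer}(\ref{item:rows}). Moreover, $\sT(\Phi_i)=MP\B{y}_i=0$ and $\deg\phi_i\le se_{i+1}+1$, which gives the first two conditions in~\eqref{eq:invariant}.

For the third, let $\B{z}\in V$ be uniform. Since $\Delta_i\ne0$ has degree at most $e_1$, the event that $\B{z}\in G_{i+1}$ and $\Delta_i(\B{z})\ne0$ has probability at least $\eta/2$. This event depends only on $\B{z}_{i+1},\ldots,\B{z}_d$; condition on any values of these for which it holds. The point $\B{x}=\Phi_{i+1}(\B{z})\in C$ and the matrix $P(\B{z})$ are then fixed, while $\B{z}_i$ is still uniform. By Lemma~\ref{lemma:Cramer}(\ref{item:onto}), $\phi_i(\B{z})=P(\B{z})\B{z}_i$ is uniform in $\ker M(\B{z})=\ker M_i(\B{x})$. In other words, $\Phi_i(\B{z})$ is a uniform point of the $i$-fiber through $\B{x}$. By Lemma~\ref{lemma:core}(\ref{item:dense}), it lies in $C$ with probability at least $1/(2d)$. Therefore $|G_i|/|V|\ge\eta/(4d)$, as required.
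\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Put $c=2^{k-1}-1$ and $s=\lfloor\AR(T)+1/c\rfloor$. Since $q\ge(2k)^{2^{k-1}}$, we have $q^{s+1-\AR(T)}\ge q^{1/c}\ge2d$. Since $s\le r+1$, we also have $q\ge2(4k(r+3))^{k-2}\ge2(4d(s+2))^{d-1}$. By Proposition~\ref{prop:solution}, $T$ has a triangular solution of width $s$, and Theorem~\ref{theo:PR-bound} yields
\[
\PR(T)\le cs\le(2^{k-1}-1)\AR(T)+1.\qedhere
\]
\end{proof}

\end{document}
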